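# Exact residual condensate fraction after a one-dimensional time-of-flight expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensate fraction of an expanding Bose gas has been proposed to decay algebraically in time. We solve the long-time problem in one dimension for a coherent state of general profile, including a lattice condensate, in the limit of many atoms at fixed mean-field interaction. The condensate fraction saturates at a value strictly between zero and one. We obtain this value exactly, as a universal functional of the time-of-flight image, and bound the approach to it uniformly in the atom number. The derivation starts from the full many-body dynamics and involves no truncation.

---

Time-of-flight (TOF) imaging is the standard probe of Bose–Einstein condensation in optical lattices [1]. The image reproduces the initial momentum distribution when the flight is long and collisions during it can be ignored. For a release into three dimensions the second requirement is usually met [2]. In a one-dimensional (1D) waveguide, however, the density falls only as $1/t$, and one must ask how much of the condensate is left when the image is taken.

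Fang, Lee, and Wang [3] studied this question with truncated Wigner simulations of ten atoms. They observed a steady loss, and a golden-rule argument led them to the law $f_c(t)=(1+\mathrm{const}\times t)^{-2/D}$ in $D$ dimensions. Exact studies of the Lieb–Liniger gas [4] have not settled the issue. Jukić *et al.* derived the long-time wave function [5] and found numerically, for three atoms, that the largest orbital occupation falls to a finite limit [6]. This does not tell whether a macroscopic condensate survives. Their wave function vanishes at contact, like that of hard-core bosons, whose largest occupation is only of order $\sqrt N$ [7]. Mean-field theorems [8] give instead $f_c\to1$ as $N\to\infty$, but at fixed time. The long-time density is known to be the rapidity distribution [9], which for a classical field follows from its scattering data [10], but its coherence has remained undetermined.

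In this paper we prove that a macroscopic part of the condensate is lost and a macroscopic part survives forever, and we calculate both. The key observation is that a coherent state is an approximate eigenvector of the operator that removes one Bethe rapidity. This fixes the statistics of the outgoing atoms on the scale of their spacing, and with it the one-body density matrix. We state the results first and then derive them.

We set $\hbar=2m=1$ and consider the Hamiltonian and coherent initial state

$$
H=\int dx\,\big(\partial_x\psi^\dagger\partial_x\psi+c\,\psi^\dagger\psi^\dagger\psi\psi\big),\qquad \psi(x)\Psi=c^{-1/2}q(x)\Psi ,\tag{1}
$$

with $0<c\le1$. The profile $q\not\equiv0$ is any continuously differentiable function supported in an interval $[0,\ell]$. The mean atom number is $\bar N=\|q\|_2^2/c$. Thus $c\to0$ is the many-atom limit at fixed mean-field interaction, which need not be small. Following Penrose and Onsager [11], $f_c(t)$ is the largest eigenvalue of the one-body density matrix $\gamma_t$ divided by $\bar N$. Constants $C$ depend only on $q$.

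The profile enters through the Zakharov–Shabat equations [12],

$$
\partial_x\alpha=\bar q\,e^{i\lambda x}\beta,\qquad \partial_x\beta=q\,e^{-i\lambda x}\alpha .\tag{2}
$$

The solution equal to $(1,0)$ at $x=-\infty$ equals $(a(\lambda),b(\lambda))$ at $x=+\infty$. For real $k$ we write $z(k)=|b(k)|^2$ and $\nu=\ln(1+z)$. On $L^2(\mathbb R,du)$ we define

$$
K(u,u')=\int_0^\infty\frac{ds}{2\pi}\,\frac{e^{-is(u-u')}}{1+e^s/z},\qquad g(u)=\frac{|u|}{|u|+i},
$$

$$
\mathcal D(\nu)=\det\nolimits_2\!\big[1+K^{1/2}(g-1)K^{1/2}\big],\qquad F(\nu)=\frac{1-e^{-\nu}}{\nu}\,|\mathcal D(\nu)|^2 .\tag{3}
$$

Here $\det_2(1+X)=\det[(1+X)e^{-X}]$ is defined and continuous for Hilbert–Schmidt $X$ [13], and $K(u,u)=\nu/2\pi$. We prove three statements.

**(A)** For each $c$, the fraction $f_c(t)$ has a limit $f_c(\infty)$, and the density per unit $k=x/2t$ has a limit $n_\infty(k)$. Moreover,

$$
|f_c(t)-f_c(\infty)|\le C\,(c^2t)^{-1/4}.\tag{4}
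$$

**(B)** As $c\to0$, we have $2\pi c\,n_\infty(k)\to\nu(k)$ and

$$
f_c(\infty)\ \longrightarrow\ f_*=\frac{\int dk\,\nu(k)\,F(\nu(k))}{\int dk\,\nu(k)} .\tag{5}
$$

Every other orbital has final occupation $o(\bar N)$.

**(C)** For all $\nu>0$,

$$
\frac{1-e^{-\nu}}{\nu}\le F(\nu)<1,\qquad F(\nu)\le\frac{13}{\sqrt\nu},\tag{6}
$$

and $F(\nu)=1-\nu/2+O(\nu^2)$ for small $\nu$.

It follows that $f_c(t)\to f_*$ whenever $c\to0$ and $c^2t\to\infty$. The function $F$ is the same for all profiles and $\nu(k)$ is the rescaled TOF image, so the image determines the final condensate fraction. Since $1+z=|a|^2\le\cosh^2\|q\|_1$, Eq. (6) gives

$$
\frac1{1+2\|q\|_1}\le f_*<1 .\tag{7}
$$

As an example, take a lattice condensate on $J$ sites, $q(x)=\sum_{j=0}^{J-1}q_1(x-jd)$, with $q_1$ smooth and supported in one cell. Let $a_1,b_1$ be the scattering data of $q_1$. The $J$th power of the transfer matrix of one cell gives

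$$
z(k)=|b_1|^2\,U_{J-1}\big(\mathrm{Re}\,[a_1e^{-ikd/2}]\big)^2,
$$

where $U_{J-1}$ is a Chebyshev polynomial of the second kind. That matrix has norm $|a_1|+|b_1|\le e^{|b_1|}$, so $\nu\le2J|b_1|$. Also, $b_1$ decays faster than any power, and $\int\nu\,dk=2\pi J\|q_1\|_2^2$. Equations (5)–(7) then place $f_*$ between constant multiples of $J^{-1}$ and $J^{-1/2}$. The final fraction therefore decays algebraically with the length of the lattice.

We now turn to the derivation, which uses the quantum monodromy operators

$$
\begin{aligned}
A(\lambda)&=\sum_{n\ge0}c^n\!\!\int\limits_{x_1<y_1<\dots<x_n<y_n}\!\! e^{i\lambda(\sum y-\sum x)}\prod_{j=1}^n\psi^\dagger(y_j)\prod_{j=1}^{n}\psi(x_j),\\
B(\lambda)&=\sum_{n\ge0}c^n\!\!\int\limits_{x_1<y_1<\dots<y_n<x_{n+1}}\!\! e^{i\lambda(\sum y-\sum x)}\prod_{j=1}^n\psi^\dagger(y_j)\prod_{j=1}^{n+1}\psi(x_j).
\end{aligned}
$$

We take the following facts from the Bethe ansatz [14,15]. The state $|\mathbf k\rangle=B^\dagger(k_1)\cdots B^\dagger(k_N)|0\rangle$ is symmetric in the real rapidities $k_j$ and has energy $\sum k_j^2$. For $x_1<\dots<x_N$ its wave function is

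$$
\frac1{\sqrt{N!}}\sum_P\prod_{i<j}\Big(1-\frac{ic}{k_{Pj}-k_{Pi}}\Big)e^{i\sum_jk_{Pj}x_j}.
$$

For $\mathrm{Im}\,\lambda>0$ it is an eigenstate of $A(\lambda)$ with eigenvalue $\prod_j[1+ic/(\lambda-k_j)]$. These states resolve the identity with the measure

$$
d\Omega=\sum_N\frac1{N!}\prod_{i<j}\Big|g\Big(\frac{k_i-k_j}c\Big)\Big|^2\prod_j\frac{dk_j}{2\pi}.\tag{8}
$$

Let $G(\mathbf k)=\langle\mathbf k|\Psi\rangle$, so that $\langle\mathbf k|B(k)\Psi\rangle=G(k,\mathbf k)$. We write $\mathbb E$ for the average over the probability distribution $|G|^2d\Omega$.

The first step is to show that $\Psi$ is an approximate eigenvector of $A$ and $B$. Let $(\alpha,\beta)(y',y)$ be the value at $y'$ of the solution of Eq. (2) that starts from $(1,0)$ at $y$. For $\eta=\mathrm{Im}\,\lambda\ge0$, iteration gives $|\alpha|\le\cosh\|q\|_1$. One integration by parts in $e^{i\lambda y'}\beta=\int_y^{y'}e^{i\lambda(y'-x)}q\alpha\,dx$ then gives

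$$
|e^{i\lambda y'}\beta(y',y)|\le \frac{C\,e^{-\eta\max(y'-\ell,\,0)}}{1+|\lambda|}.\tag{9}
$$

Also, $\beta(y',y)=0$ unless $y'>0$ and $y<\ell$.

Write $\Psi=U|0\rangle$, where $U$ displaces $\psi$ by $q/\sqrt c$. In $U^\dagger BU|0\rangle$, each $\sqrt c\,\psi$ becomes $q$ and each $\sqrt c\,\psi^\dagger$ becomes $\bar q+\sqrt c\,\psi^\dagger$. Summing the classical factors between successive creation operators yields

$$
U^\dagger\sqrt c\,B(\lambda)\Psi=\sum_{m\ge0}c^{m/2}\!\!\int\limits_{y_1<\dots<y_m}\!\!\beta(\infty,y_m)\prod_{j=1}^me^{i\lambda y_j}\beta(y_j,y_{j-1})\,\psi^\dagger(y_j)\,|0\rangle ,
$$

with $y_0=-\infty$. The vector $U^\dagger A(\lambda)\Psi$ is the same series with $\alpha(\infty,y_m)$ in place of $\beta(\infty,y_m)$.

The terms are mutually orthogonal, and the $m=0$ term is $b|0\rangle$ or $a|0\rangle$. For $B$, all $y_j$ lie in $[0,\ell]$, a region of volume $\ell^m/m!$. For $A$, only $y_m$ can leave this interval, and its integration contributes at most $\ell+1/2\eta$. Summing squared norms with Eq. (9), we obtain

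$$
\|(\sqrt c\,B(k)-b(k))\Psi\|\le \frac{C\sqrt c}{(1+|k|)^{2}},\qquad |b(k)|\le\frac C{1+|k|},\tag{10}
$$

$$
\|(A(k+i\eta)-a(k+i\eta))\Psi\|\le C\sqrt{c/\eta}\qquad(\eta>0).\tag{11}
$$

The series for $B$ likewise gives $\|\sqrt c\,B(\lambda)\Psi\|\le C/(1+|\lambda|)$ throughout $|\mathrm{Im}\,\lambda|\le1$. By Cauchy's formula, the same bound holds for $\partial_kB(k)$.

The second step is to find the outgoing state. In each $N$-particle sector, introduce the comoving wave function

$$
\Xi_t(\mathbf k)=(2it)^{N/2}e^{-it\sum k_j^2}\,\Psi_t(2t\mathbf k).
$$

This one-body unitary transformation preserves the eigenvalues of $\gamma_t$. From now on, $\gamma_t$ and the density $n_t$ refer to $\Xi_t$. Put $h(u)=u/(u+i)$. For ordered arguments the Bethe expansion of $\Psi_t$ is a free wave packet, so that

$$
\Xi_t=e^{-i\nabla^2/4t}\,\Phi\quad(k_1<\dots<k_N),\qquad \Phi=\frac{G}{\sqrt{(2\pi)^NN!}}\prod_{i<j}h\Big(\frac{k_j-k_i}c\Big).\tag{12}
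$$

Hence $\Xi_t$ converges in norm to the symmetric function $\Xi_\infty$ obtained from $\Phi$ by replacing $h$ with $g$. This is the asymptotic form of Ref. [5]. In particular, $n_\infty$ is the mean density of rapidities, and

$$
\gamma_\infty(k,k')=\int\frac{d\Omega}{2\pi}\,G(k,\cdot)M(k)\,\overline{G(k',\cdot)M(k')},\qquad M(k)=\prod_jg\Big(\frac{k_j-k}c\Big).
$$

Because $|M|\le1$, Eq. (10) gives

$$
2\pi c\,\gamma_\infty(k,k')=b(k)\overline{b(k')}\;\mathbb E\big[M(k)\overline{M(k')}\big]+O\Big(\frac{\sqrt c}{(1+|k|)(1+|k'|)}\Big).\tag{13}
$$

It follows that $n_\infty\le C/c$.

The third step is to identify the statistics of the rapidities on the scale $c$. They turn out to be those of Gaudin's classical gas [16], whose properties we recall. For a compactly supported function $0\le w\le1$, the gas has the weights

$$
\frac1{m!}\prod_{i<j}|g(u_i-u_j)|^2\prod_{j=1}^m\frac{z\,w(u_j)\,du_j}{2\pi}.
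$$

By Cauchy's determinant, these equal $\det[L(u_i,u_j)]\prod_j w(u_j)du_j/m!$, where $L(u,u')=z/\{2\pi[1+i(u-u')]\}$. In the Fourier variable $s$, the operator $L$ multiplies by $ze^{-s}$ for $s>0$ and vanishes for $s<0$. Thus $K=L/(1+L)$. For bounded integrable $\varphi$,

$$
\begin{aligned}
\Big\langle\prod_j[1+\varphi(u_j)]\Big\rangle_w&=\det\big[1+(1+L^{1/2}wL^{1/2})^{-1}L^{1/2}w\varphi L^{1/2}\big]\\
&\longrightarrow\ D_z[\varphi]\equiv\det\big[1+K^{1/2}\varphi K^{1/2}\big]
\end{aligned}\tag{14}
$$

as $w\to1$ locally in $L^1$. Indeed, the inverse converges strongly and $L^{1/2}w\varphi L^{1/2}$ converges in trace norm. The limit $D_z$ is the generating functional of the determinantal point process with kernel $K$.

When $w$ is the indicator of a large interval, the density at $u=0$ is $(z/2\pi)\langle\prod_j|g(u_j)|^2\rangle_w$. It is also the diagonal element of $L^{1/2}(1+L^{1/2}wL^{1/2})^{-1}L^{1/2}$, which tends to $K(0,0)$. Therefore

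$$
D_z[|g|^2-1]=\nu/z .\tag{15}
$$

Now let $\Pi_k[\varphi]=\prod_j[1+\varphi((k_j-k)/c)]$. We claim that, for $k\ne k'$ and integrable $\varphi,\varphi'$ with $|1+\varphi|,|1+\varphi'|\le1$,

$$
\lim_{c\to0}\mathbb E\big[\Pi_k[\varphi]\,\Pi_{k'}[\varphi']\big]=D_{z(k)}[\varphi]\,D_{z(k')}[\varphi'] .\tag{16}
$$

To prove this, we use Eq. (10) as an approximate version of the insertion identity for Gibbs point processes [17]. It implies

$$
\int d\Omega\,\Big|\,c|G(p,\cdot)|^2-z(p)|G|^2\Big|\le C\sqrt c .
$$

Take two windows of half-width $\Lambda c$ around $k$ and $k'$, and let $\omega$ be the set of rapidities outside them. Let $\rho_m$ be the joint probability density of $\omega$ and of exactly $m$ rapidities $p_1,\dots,p_m$ inside, the latter measured with $\prod_j(dp_j/2\pi c)/m!$.

Inserting a rapidity $p$ multiplies the weight in Eq. (8) by $|M(p)|^2\le1$. Hence $\rho_m-z(p_m)|M(p_m)|^2\rho_{m-1}\to0$ in $L^1$ at fixed $m$ and $\Lambda$, with $M(p_m)$ evaluated on the other rapidities. Iterating gives

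$$
\rho_m-\rho_0(\omega)\prod_jz(p_j)w_\omega(p_j)\prod_{i<j}\Big|g\Big(\frac{p_i-p_j}c\Big)\Big|^2\ \to\ 0\quad\text{in }L^1,
$$

where $w_\omega(p)=\prod_{p'\in\omega}|g((p-p')/c)|^2$. Large $m$ is negligible uniformly in $c$: the mean number in the windows is at most $C\Lambda$, and the second term has mass at most $(C\Lambda)^m/m!$.

As $c\to0$, $z$ becomes constant on each window and the factors linking the two windows tend to one. Up to an error that vanishes in total variation, the windows therefore hold, given $\omega$, two independent Gaudin gases with $w=w_\omega$.

The bound $n_\infty\le C/c$ controls the remaining errors. At distance $c|u|$ from the center of a window, $\mathbb E[1-w_\omega]\le C/(\Lambda-|u|)$. Omitting the rapidities outside the window changes $\Pi_k[\varphi]$ by at most $C\int_{|u|>\Lambda}|\varphi|$ in the mean. Both bounds are uniform in $c$, so letting $\Lambda\to\infty$ and using Eq. (14) proves Eq. (16).

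The fourth step deals with the long-range part of $M(k)$. Equation (16) does not apply to it directly, because $g-1\simeq-i/|u|$ is not integrable. We show that this tail produces an almost deterministic phase. For $R\ge1$ define

$$
\theta_R(u)=\frac1\pi\int_R^\infty\frac{ds}s\,\ln\frac{u^2+(s+1)^2}{u^2+s^2},\qquad g_R=g\,e^{i\theta_R}.
$$

The logarithm equals $[2s+O(1)]/(u^2+s^2)$. Hence $\|\theta_R\|_2\le CR^{-1/2}$, and $\theta_R=1/|u|+O(u^{-2}\ln|u|)$ at large $|u|$ for fixed $R$. Consequently $g_R-1$ is integrable. In terms of the eigenvalue of $A$,

$$
\sum_j\theta_R\Big(\frac{k_j-k}c\Big)=\frac2\pi\int_{Rc}^\infty\frac{d\eta}\eta\,\ln|A(k+i\eta)| .\tag{17}
$$

Let $\Theta(k)$ be the nonrandom number obtained by replacing $|A|$ with $\max(|a|,1)$. It is finite because $a-1=O(1/\eta)$. Since $|A|\ge1$, the two logarithms differ by at most $|A-a|$. By Eq. (11), the root-mean-square difference between Eq. (17) and $\Theta(k)$ is at most

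$$
C\int_{Rc}^\infty\frac{d\eta}{\eta}\sqrt{\frac c\eta}=2CR^{-1/2}.
$$

Thus, uniformly in $c$ and in the root-mean-square sense,

$$
M(k)=e^{-i\Theta(k)}\,\Pi_k[g_R-1]+O(R^{-1/2}).\tag{18}
$$

Next,

$$
|D_z[g_R-1]|=\big|\det\nolimits_2[1+K^{1/2}(g_R-1)K^{1/2}]\big|\,\exp\Big[\frac\nu{2\pi}\int\mathrm{Re}(g_R-1)\,du\Big].
$$

As $R\to\infty$, $g_R\to g$ in $L^2$, so the operators converge in Hilbert–Schmidt norm. The $L^1$ norm of $\mathrm{Re}(g_R-g)$ is at most $\|\theta_R\|_2^2/2+\|\mathrm{Im}\,g\|_2\|\theta_R\|_2$, which tends to zero, and $\int\mathrm{Re}(g-1)\,du=-\pi$. Hence $|D_z[g_R-1]|\to e^{-\nu/2}|\mathcal D(\nu)|$. Taking first $c\to0$ and then $R\to\infty$ in Eqs. (16) and (18), we find for $k\neq k'$

$$
|\mathbb EM(k)|\to e^{-\nu/2}|\mathcal D(\nu)|,\qquad \mathbb E\big[M(k)\overline{M(k')}\big]-\mathbb EM(k)\,\overline{\mathbb EM(k')}\to0 .\tag{19}
$$

Put $\zeta(k)=b(k)\,\mathbb EM(k)/\sqrt{2\pi}$. By Eqs. (13) and (19) and dominated convergence, $c\gamma_\infty-|\zeta\rangle\langle\zeta|$ tends to zero in Hilbert–Schmidt norm, and $\|\zeta\|_2^2\to\int\nu F(\nu)\,dk/2\pi$. On the diagonal, Eqs. (13), (15), and (16) give $2\pi c\,n_\infty\to\nu$. Integrating gives $c\bar N=\int\nu\,dk/2\pi$, which is the classical trace formula and provides an independent check. This proves (B).

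We next establish (C). Since $|g_R|=|g|$,

$$
e^{-\nu/2}|\mathcal D|\le D_z[|g|-1]<D_z[|g|^2-1]^{1/2}=(\nu/z)^{1/2}.\tag{20}
$$

The Cauchy–Schwarz inequality is strict because $\prod_j|g(u_j)|$ is not constant: it has a positive mean square, yet it is arbitrarily small with positive probability. Since $F=(z/\nu)e^{-\nu}|\mathcal D|^2$, this gives $F<1$. For small $\nu$ the operator in Eq. (3) has Hilbert–Schmidt norm $O(\nu)$. Hence $\mathcal D=1+O(\nu^2)$, which gives the stated expansion.

The lower bound in Eq. (6) is the statement $|\mathcal D|\ge1$. To prove it, we compare

$$
g=\frac{u^2-i|u|}{1+u^2}\qquad\text{with}\qquad h=\frac{u^2-iu}{1+u^2}.
$$

Write $1+K^{1/2}(g-1)K^{1/2}=P-iQ$ and $1+K^{1/2}(h-1)K^{1/2}=P-iQ'$ with Hermitian $P,Q,Q'$. Here $P$ is positive and invertible, and $P-1$ is trace class. With $X=P^{-1/2}QP^{-1/2}$,

$$
|\det\nolimits_2(P-iQ)|^2=(\det\nolimits_2P)^2\det(1+X^2),
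$$

and likewise for $Q'$ and $X'$. This is immediate for trace-class $Q$ and extends by continuity.

Now $X=Y^\dagger Y$ and $X'=Y^\dagger\,\mathrm{sgn}(u)\,Y$, where $Y=[|u|/(1+u^2)]^{1/2}K^{1/2}P^{-1/2}$. For unitary $S$, the Cauchy–Schwarz inequality gives $\|Z^\dagger SZ\|_{\rm HS}\le\|Z^\dagger Z\|_{\rm HS}$. Applying this to each antisymmetric power in $\det(1+X^2)=\sum_m\|\wedge^mX\|_{\rm HS}^2$ shows that $|\mathcal D|\ge|\det_2(P-iQ')|$.

Finally, $h-1=-\int_0^\infty e^{-r+iur}dr$ is a one-sided convolution in the variable $s$, while $K$ is a multiplication operator there. So $K^{1/2}(h-1)K^{1/2}$ is a Hilbert–Schmidt Volterra operator. It has no nonzero eigenvalues, and $\det_2(P-iQ')=1$.

For the last bound in Eq. (6), we may assume $\mu\equiv\ln z>1$, since otherwise it follows from $F<1$. For $0<\delta<1$, the symbol $\sigma(u)=[(u^2+\delta^2)/(u^2+1)]^{1/2}$ satisfies $|g|\le\sigma\le1$. Let $W_\mu$ be the Wiener–Hopf operator with this symbol on $0<s<\mu$, and write $W_\mu^{-1}=1+\Gamma_\mu$.

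The quantity $\ln D_z[\sigma-1]=\ln\det(1-\sqrt{1-\sigma}\,K\sqrt{1-\sigma})$ is decreasing and concave in $K$. We discard the part of $K$ with $s>\mu$ and bound the result by its tangent at the projector onto $[0,\mu]$. Since $1-K\le e^{s-\mu}$ there,

$$
\ln D_z[|g|-1]\le\ln D_z[\sigma-1]\le\ln\det W_\mu+\int_0^\mu e^{s-\mu}\,\Gamma_\mu(s,s)\,ds .\tag{21}
$$

The inverse of a compression of a positive operator is at most the compression of its inverse, so $\Gamma_\mu(s,s)$ increases with $\mu$. Because $\partial_\mu\ln\det W_\mu=-\Gamma_\mu(0,0)$, the function $\ln\det W_\mu$ is concave in $\mu$ and lies below its asymptote. The Kac–Akhiezer formula [18] gives this asymptote in terms of the Fourier transform of $\ln\sigma$, namely $l(s)=(e^{-|s|}-e^{-\delta|s|})/2|s|$:

$$
\ln\det W_\mu\le\mu\,l(0)+\int_0^\infty s\,l(s)^2ds=-\frac{(1-\delta)\mu}2+\frac14\ln\frac{(1+\delta)^2}{4\delta}.
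$$

By reflection symmetry and monotonicity, $\Gamma_\mu(s,s)\le\Gamma_\infty(y,y)$ with $y=\mu-s$. Wiener–Hopf factorization gives $\Gamma_\infty(y,y)=r(0)+\int_0^yr^2$, where

$$
r(y)=\frac1\pi\int_\delta^1\sqrt{\frac{1-\lambda}{\lambda-\delta}}\;e^{-\lambda y}d\lambda\le\frac12
$$

is the convolution kernel of $\sqrt{(u+i)/(u+i\delta)}-1$. The integral in Eq. (21) is therefore at most $3/4$. Choosing $\delta=1/\mu$ gives $D_z[|g|-1]\le e^{5/4}z^{-1/2}\mu^{1/4}$. With Eq. (20) and $\mu<\nu$, we obtain $F\le e^{5/2}\nu^{-1/2}$. This completes (C).

It remains to prove the finite-time bound in (A). The comoving wave function obeys

$$
i\partial_t\Xi_t=\Big(\frac{T}{4t^2}+\frac ctV\Big)\Xi_t,\qquad T=-\sum_j\partial_{k_j}^2,\qquad V=\sum_{i<j}\delta(k_i-k_j).
$$

Let $\mathcal E(t)=\langle T\rangle+4ct\langle V\rangle$. The initial state has finite energy and spatial variance, so the pseudoconformal (virial) identity [19] applies and reads $\partial_t\mathcal E=4c\langle V\rangle$. Thus $\mathcal E$ increases, and $\partial_t(\mathcal E/t)=-\langle T\rangle/t^2$.

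To bound its final value, note that $|g'|=1-|g|^2=1/(1+u^2)$. Writing $\Sigma=\sum_j[1+(k_j-k)^2/c^2]^{-1}$, we have $|\partial_kM|\le c^{-1}\Sigma\,e^{(1-\Sigma)/2}\le2/c$. The bounds on $B\Psi$ and $\partial_kB\Psi$ then give

$$
\langle T\rangle_\infty=\int\frac{dk}{2\pi}\int d\Omega\,\big|\partial_k[G(k,\cdot)M(k)]\big|^2\le Cc^{-3}.
$$

Since $|h|=|g|$ and $|h'|=|g'|$, the same estimate shows that $\Phi\in H^1$. By Eq. (12), $\Xi_t\to\Xi_\infty$ in $H^1$ for each $N$. The limit vanishes at contact, so $\langle V\rangle\to0$ and $\mathcal E/t\to0$. Hence $\mathcal E(t)=t\int_t^\infty\langle T\rangle\,dt'/t'^2\to\langle T\rangle_\infty$ in each sector. Using monotonicity and summing over $N$, we find for all $t$

$$
\langle T\rangle\le Cc^{-3},\qquad \langle V\rangle\le Cc^{-4}/t .\tag{22}
$$

Fix $t$ with $\tau=c^2t\ge1$; otherwise Eq. (4) is trivial. Put $\epsilon=t^{-1/2}$ and let $S_\epsilon=(1-\epsilon^2\partial_k^2)^{-1}$, which is convolution with $e^{-|k|/\epsilon}/2\epsilon$. Both $\partial_kn$ and the current $j$ in $\partial_tn=-\partial_kj/2t^2$ have $L^1$ norm at most $2(\bar N\langle T\rangle)^{1/2}\le Cc^{-2}$. Therefore $\|(1-S_\epsilon)n\|_1\le C\epsilon c^{-2}$ and $\|S_\epsilon(n_t-n_\infty)\|_1\le Cc^{-2}/\epsilon t$. Together they give

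$$
\|n_t-n_\infty\|_1\le Cc^{-1}\tau^{-1/2}.\tag{23}
$$

Let $v$ be any normalized orbital. Define $v_1$ by setting $v$ to zero where $|v|>\tau^{1/4}$, and put $\tilde v=S_\epsilon v_1$. The removed set has measure at most $\tau^{-1/2}$. By Eq. (23) and $n_\infty\le C/c$, it holds on average at most $Cc^{-1}\tau^{-1/2}$ atoms, both at time $t$ and at infinity. Also,

$$
\|\gamma^{1/2}(v_1-\tilde v)\|^2\le\epsilon^2\langle T\rangle\le Cc^{-1}\tau^{-1}.
$$

Replacing $v$ by $\tilde v$ thus changes the occupation $\langle v,\gamma v\rangle$ by at most $Cc^{-1}\tau^{-1/4}$ at either time. For $t'\ge t$, the equation of motion gives

$$
|\partial_{t'}\langle\tilde v,\gamma_{t'}\tilde v\rangle|\le\frac C{t'^2}\,\|\partial_k\tilde v\|_2\,(\bar N\langle T\rangle)^{1/2}+\frac{Cc}{t'}\,\|\tilde v\|_\infty\,\bar N\langle V\rangle^{1/2}.
$$

Both terms follow from the Cauchy–Schwarz inequality. For the second we used $\langle N(N-1)\rangle=\bar N^2$ and $p_i\,\delta(k_i-k_j)\,p_i\le\|\tilde v\|_\infty^2$, where $p_i=|\tilde v\rangle\langle\tilde v|$ acts on particle $i$.

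We have $\|\partial_k\tilde v\|_2\le1/\epsilon$ and $\|\tilde v\|_\infty\le\tau^{1/4}$. By Eq. (22), the integral over $t'\geq t$ is at most $Cc^{-1}\tau^{-1/4}$. Since $v$ was arbitrary, $\|\gamma_t-\gamma_\infty\|\le Cc^{-1}\tau^{-1/4}$ in operator norm. Dividing by $\bar N$ proves Eq. (4).

Three remarks are in order. (i) The simulations of Ref. [3] cover a finite time window at moderate coupling, and they extract $f_c$ from a bimodal fit or from the overlap with the mean-field orbital. Our results do not contradict a fit in that window. They do exclude the $t^{-2}$ law as the long-time behavior of the Penrose–Onsager fraction in 1D. The golden-rule argument holds the volume fixed, whereas in an expanding gas the collisions eventually stop.

(ii) The limits $c\to0$ and $t\to\infty$ do not commute, since $f_c(t)\to1$ at each fixed $t$ [8]. Two atoms scatter strongly only when their rapidities differ by an amount of order $c$. Such a pair is rare, but the mean spacing of rapidities is also of order $c$, so a finite fraction of the atoms has such a partner.

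(iii) We have not determined the time course at $t\sim c^{-2}$, and we do not claim that the exponent in Eq. (4) is optimal. The zero of $g$ at $u=0$ suggests $F\propto\nu^{-1/2}$ at large $\nu$, but only the bounds in Eq. (6) are proved. Initial states of fixed atom number and expansions in higher dimensions are not treated.

In conclusion, a condensate released in 1D keeps true off-diagonal long-range order at arbitrarily long times, even though its wave function comes to vanish at every contact. In the many-atom limit the surviving fraction lies strictly between zero and one, and Eq. (5) gives it exactly in terms of the TOF image.

---

[1] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] F. Gerbier *et al.*, Phys. Rev. Lett. **101**, 155303 (2008); J. N. Kupferschmidt and E. J. Mueller, arXiv:1006.2042.

[3] S. Fang, R.-K. Lee, and D.-W. Wang, arXiv:0910.1518.

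[4] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[5] D. Jukić, R. Pezer, T. Gasenzer, and H. Buljan, Phys. Rev. A **78**, 053602 (2008).

[6] D. Jukić, B. Klajn, and H. Buljan, arXiv:0901.4437.

[7] M. Rigol and A. Muramatsu, arXiv:cond-mat/0507351; A. Takács, S. Scopa, P. Calabrese, L. Vidmar, and J. Dubail, arXiv:2401.16860.

[8] Z. Ammari and S. Breteaux, Asymptot. Anal. **76**, 123 (2012); M. Rosenzweig, arXiv:1912.07585.

[9] A. S. Campbell, D. M. Gangardt, and K. V. Kheruntsyan, Phys. Rev. Lett. **114**, 125302 (2015).

[10] V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP **44**, 106 (1976); Y. Bezzaz, L. Dubois, and I. Bouchoule, SciPost Phys. Core **6**, 064 (2023).

[11] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[12] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).

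[14] E. K. Sklyanin, Sov. Phys. Dokl. **24**, 107 (1979); H. B. Thacker, Rev. Mod. Phys. **53**, 253 (1981); E. Gutkin, Phys. Rep. **167**, 1 (1988); B. Vlaar, arXiv:1207.0723.

[15] M. Gaudin, J. Math. Phys. **12**, 1674 (1971); G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).

[16] M. Gaudin, Nucl. Phys. **85**, 545 (1966). For grand canonical determinantal processes, see K. Johansson, arXiv:math/0510181.

[17] X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).

[18] M. Kac, Duke Math. J. **21**, 501 (1954); A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[19] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979).
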